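\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\IM}{\mathrm{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Goh conditions at arbitrary corank]{Third and higher order Goh conditions for singular length-minimizers of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study necessary conditions for strictly singular sub-Riemannian length-minimizers of any corank. We first prove a third order open mapping theorem for the extended end-point map. It yields a third order Goh condition on the kernel of the Legendre forms, with no assumption on the domain of the third differential or on the regularity of the curve. We then prove Goh conditions of every order at arbitrary corank, answering a question of Boarotto, Monti and Socionovo. Finally, we show by examples that these results are sharp. In particular, finite codimension of the domain of the $n$th differential implies the Goh condition of order $n$ when $n=3$, but not when $n\geq4$.
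\end{abstract}

\maketitle

\section{Introduction}

A sub-Riemannian length-minimizer may be a critical point of the end-point map \cite{Mon}, and in this case it need not be smooth \cite{CJM,CLN}. Information on such a curve has to come from the higher derivatives of the end-point map. Beyond the second order, the known conditions of Goh type \cite{BMP,BMS} are restricted to corank one and require a degeneracy assumption. Here we remove the restriction on the corank at every order, and we remove the degeneracy assumption at the third order.

Let $M$ be a smooth $m$-dimensional manifold and let $\Delta\subset TM$ be a bracket-generating distribution with a smooth orthonormal frame $f_1,\dots,f_k$. For $a\in\R^k$ we write $f_a=\sum a_if_i$, and $\Delta^n$ is the span of the brackets of length at most $n$. Fix $q_0\in M$ and let $X=L^1([0,1];\R^k)$. The end-point map $F$ sends $u\in X$ to $\gamma(1)$, where $\dot\gamma=f_u(\gamma)$ and $\gamma(0)=q_0$. It is smooth on an open subset of $X$.

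We fix a nonconstant reference curve $\gamma$ with control $u$. After reparameterizing $\gamma$ and rescaling the metric, we assume $|u|\equiv1$. The energy is $J(u)=\frac12\|u\|_{L^2}^2$, and its differential $d_uJ(v)=\int_0^1\langle u,v\rangle\,dt$ is defined on all of $X$. The \emph{corank} of $\gamma$ is the dimension of $\Lambda=\IM(d_uF)^\perp$. The curve is \emph{strictly singular} if $\Lambda\neq0$ and $d_uJ$ does not vanish identically on $\ker(d_uF)$. We identify $\lambda\in\Lambda$ with its \emph{adjoint curve} $\lambda(t)=(P_t^1)^*\lambda$, where $P_t^1$ is the flow of $f_u$ from time $t$ to time $1$. We say that $\lambda$ satisfies the \emph{Goh condition of order $n$} if $\lambda(t)$ annihilates $\Delta^n_{\gamma(t)}$ for every $t\in[0,1]$.

If $\lambda$ satisfies the Goh condition of order $2$, its \emph{Legendre form}
\[
L^\lambda_t(a,b)=\big\langle\lambda(t),[[f_{u(t)},f_a],f_b](\gamma(t))\big\rangle,\qquad a,b\in\R^k,
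\]
is symmetric for a.e.\ $t$. If moreover $\lambda\ne0$ and $L_t^\lambda\geq0$ a.e., we call $\lambda$ a \emph{Goh--Legendre} adjoint curve. Every strictly singular length-minimizer has one, by the second order theory of Agrachev and Sarychev \cite{AS96}, see also \cite{Goh} and \cite[Chapter 20]{AS}. If $L_t^\lambda$ is uniformly coercive on $u(t)^\perp$, the curve is smooth and its short arcs are minimizing \cite{Boa}. Third order conditions concern the degenerate case.

Boarotto, Monti and Palmurella \cite[Theorem 1.2]{BMP} obtained a condition that is equivalent, by the Jacobi identity, to the Goh condition of order $3$. They assume that the corank is one and that the domain of the third differential has finite codimension. This domain is a subspace of $\ker(d_uF)$ on which the intrinsic Hessian of $F$ vanishes. Our first result needs neither assumption. Let
\[
K(t)=\bigcap\big\{\ker L^\mu_t \mid \mu\in\Lambda\text{ satisfies the Goh condition of order }2\big\}\subset\R^k .
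\]

\begin{thm}\label{thm:third}
Let $\gamma$ be a strictly singular length-minimizer of any corank. Then:
\begin{itemize}
\item[(i)] There is a Goh--Legendre adjoint curve $\lambda$ such that, for a.e.\ $t\in[0,1]$,
\begin{equation}\label{eq:main}
\big\langle\lambda(t),[f_a,[f_b,f_c]](\gamma(t))\big\rangle=0\quad\text{for all }a,b,c\in K(t).
\end{equation}
\item[(ii)] There is a Goh--Legendre adjoint curve $\lambda$ such that either $L_t^\lambda\neq0$ on a set of positive measure, or $\lambda$ satisfies the Goh condition of order $3$.
\item[(iii)] If the intrinsic Hessian of $F$ vanishes on a subspace of finite codimension in $\ker(d_uF)$, then some nonzero $\lambda\in\Lambda$ satisfies the Goh condition of order $3$.
\end{itemize}
\end{thm}

The corank one case of (iii) already contains the theorem of \cite{BMP}. In corank one we have $K(t)=\ker L_t^\lambda$. Since $L^\lambda_t$ is itself made of brackets of length three, (i) then gives the exact criterion
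\[
\lambda(t)\perp\Delta^3_{\gamma(t)}\iff L_t^\lambda=0,\qquad\text{for a.e.\ }t.
\]
Theorem \ref{thm:third} is proved in Section \ref{sec:open}. It follows from an open mapping theorem for $(F,J)$ in the $L^\infty$ topology, Theorem \ref{thm:open}, which rests on the estimates of Section \ref{sec:exp}.

To state the conditions of higher order, fix a chart centered at $\gamma(1)$, a linear projection $\pr$ of $\R^m$ onto $\IM(d_uF)$, and a complement $X_0$ of $\ker(d_uF)$ in $X$. For small $v\in X$, the implicit function theorem gives a unique small $e(v)\in X_0$ with $\pr\,F(u+v+e(v))=0$. We set $\Phi(v)=F(u+v+e(v))$. For a subspace $V\subset\ker(d_uF)$ and $\lambda\in\Lambda$, let
\[
\ord_V(\lambda)=\sup\big\{n\in\mathbb N\mid \lambda\Phi(\tau v)=O(\tau^n)\text{ as }\tau\to0,\text{ for every }v\in V\big\}\geq2 .
\]
In the language of Boarotto, Monti and Socionovo \cite[Section 2]{BMS}, the \emph{domain of the $n$th differential has finite codimension} if, for some $V$ of finite codimension, $\ord_V(\lambda)\geq n$ for all $\lambda\in\Lambda$. If the intrinsic differentials of orders $2,\dots,n-1$ vanish, this holds with $V=\ker(d_uF)$. The paper \cite{BMS} treats Goh conditions of order $n$ in corank one, and its introduction raises the problem of higher corank. We solve it in Section \ref{sec:n}.

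\begin{thm}\label{thm:n}
Let $\gamma$ be a strictly singular length-minimizer of any corank. Let $V\subset\ker(d_uF)$ be a subspace of finite codimension with $d_uJ|_V\neq0$, for instance $V=\ker(d_uF)$. Then there is a nonzero $\lambda\in\Lambda$ such that $\ord_V(\lambda)$ is finite and $\lambda$ satisfies the Goh condition of order $\ord_V(\lambda)$.

In particular, if the intrinsic differentials of orders $2,\dots,n-1$ vanish, then some nonzero adjoint curve satisfies the Goh condition of order $n$.
\end{thm}

In Section \ref{sec:ex} we show that the natural strengthenings of the two theorems are false.

\begin{thm}\label{thm:ex}
Each of the following situations occurs for some strictly singular length-minimizer.
\begin{itemize}
\item[(i)] The corank is one, and \eqref{eq:main} fails at every $t$ if we only require $a,b\in K(t)$.
\item[(ii)] The corank is two, and no Goh--Legendre adjoint curve $\lambda$ satisfies \eqref{eq:main} with $\ker L^\lambda_t$ in place of $K(t)$.
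\item[(iii)] For any given $n\geq4$: the corank is one, the domain of the $n$th differential has finite codimension, and the Goh condition of order $n$ fails. This holds for a suitable $X_0$, and for every $X_0$ when $n=4$.
\item[(iv)] For any given $n\geq2$: the corank is one, $\ord_{\ker(d_uF)}(\lambda)=n$, and the Goh condition of order $n+1$ fails.
\end{itemize}
\end{thm}

By (iii), Theorem \ref{thm:third}(iii) does not extend to any order $n\geq4$, and the hypothesis $d_uJ|_V\neq0$ in Theorem \ref{thm:n} cannot be dropped. The same example shows that \cite[Theorem 1.1]{BMS}, which is stated under the finite codimension assumption alone, needs a further hypothesis when $n\geq4$. The case of vanishing lower differentials is not affected.

Several of our tools are classical. We use Goh's transformation \cite{Goh}, and we combine variations placed at different times through Brouwer's theorem, as in Krener's high order maximum principle \cite{Kre}. Cubic terms like ours occur in the conditions for Pontryagin minima of control-affine problems \cite{Dmi}. The idea of converting the oscillation of the control into a gain of length is taken from \cite{MPV}. Concentrated commutator loops are used in impulsive control \cite{AMR}, and related localized variations in \cite{BMP,BMS}. The minimality proofs for the examples are in the spirit of \cite{LS}.

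\section{Third order analysis of localized variations}\label{sec:exp}

\subsection{Notation}
We work in the chart centered at $\gamma(1)$. Norms of maps and vector fields are taken on a small fixed neighborhood of $0\in\R^m$. Let $g_a^t=(P_t^1)_*f_a$. By the variation formula \cite[\S2.7]{AS}, for small $v\in X$ the point $G(v):=F(u+v)$ is the value at time $1$ of the solution to
\[
\dot q=g^t_{v(t)}(q),\qquad q(0)=0 .
\]
The map $t\mapsto g_a^t$ is Lipschitz in every $C^r$ norm. At each Lebesgue point of $u$ its derivative is $\dot g^t_a:=[g^t_{u(t)},g_a^t]$.

Let $W_n\subset\R^m$ be the span, over all $t\in[0,1]$, of the values at $0$ of the brackets of length at most $n$ of the fields $g_a^t$, $a\in\R^k$. Then $W_1=\IM(d_0G)$, and the Goh condition of order $n$ reads $\lambda\in W_n^\perp$. We set
\[
\ell_t(a,b)=[\dot g^t_a,g^t_b](0),
\]
so that $L_t^\lambda=\lambda\ell_t$. Differentiating in $t$ we find, at Lebesgue points,
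\begin{equation}\label{eq:der}
\dot g_a^t(0)\in W_1,\qquad \ell_t(a,b)-\ell_t(b,a)=[g^t_{u(t)},[g^t_a,g^t_b]](0)\in W_2 .
\end{equation}
For two Lebesgue points $t,\tau$, the Jacobi identity gives
\[
\ell_t(u(\tau),b)=[g^t_{u(t)},[g^t_{u(\tau)},g^t_b]](0)-[g^t_{u(\tau)},[g^t_{u(t)},g^t_b]](0).
\]
The first term is in $W_2$, and so is the second once $g^t$ is replaced by $g^\tau$. Hence
\begin{equation}\label{eq:utau}
\mathrm{dist}\big(\ell_t(u(\tau),b),W_2\big)\leq C|t-\tau|\,|b| .
\end{equation}

\subsection{Expansion of the flow}
Let $I\subset[0,1]$ be a closed interval of small length $s$, and let $z:I\to\R^k$ be Lipschitz and zero at the end-points. We denote by $\Theta_z$ the flow of $g^t_{\dot z(t)}$ across $I$. The words even and odd refer to the reflection in the midpoint of an interval. We call $z$ \emph{balanced} if $I$ splits into finitely many intervals on each of which $z$ is odd.

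\begin{lemma}\label{lem:exp}
If $\|\dot z\|_{L^1}\leq\alpha\leq s$, then $\Theta_z=\id+Z_1+\dots+Z_5+O(\alpha^3s)$, where
\begin{align*}
Z_1&=-\int_I\dot g^t_{z}\,dt=O(\alpha s), & Z_2&=\frac12\int_I[g^t_z,g^t_{\dot z}]\,dt=O(\alpha^2),\\
Z_3&=\frac12\int_I[\dot g^t_z,g^t_z]\,dt=O(\alpha^2s), & Z_4&=\frac13\int_I[g^t_z,[g^t_z,g^t_{\dot z}]]\,dt=O(\alpha^3),
\end{align*}
\[
Z_5=\iint_{\tau<t}\big(D\dot g^t_{z(t)}\big)\,\dot g^\tau_{z(\tau)}\,d\tau\,dt=O(\alpha^2s^2).
\]
All estimates are in the $C^1$ norm. Moreover:
\begin{itemize}
\item[(i)] $Z_1(0)\in W_1$ and $Z_2(0)\in W_2$;
\item[(ii)] if $z$ is even or balanced, then $Z_2=O(\alpha^2s)$;
\item[(iii)] if $z$ is balanced and $I$ contains a fixed Lebesgue point $\bar t$, then $Z_1=o(\alpha s)$ and $Z_5=o(\alpha^2s^2)$ as $s\to0$, uniformly in $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=g^t_{z(t)}$ and substitute $q(t)=e^{A}(\tilde q(t))$ in $\dot q=g^t_{\dot z}(q)$. Since $z$ vanishes at the end-points, $\Theta_z$ is also the flow across $I$ of the field that governs $\tilde q$. This field is
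\begin{align*}
Y_t&=(e^{A})^*g^t_{\dot z}-\int_0^1(e^{rA})^*(g^t_{\dot z}+\dot g^t_z)\,dr\\
&=-\dot g^t_z+\tfrac12[g^t_z,g^t_{\dot z}]+\tfrac12[\dot g^t_z,g^t_z]+\tfrac13[g^t_z,[g^t_z,g^t_{\dot z}]]+O\big(|z|^3(1+|\dot z|)\big).
\end{align*}
Here we used $(e^{rA})^*=1+r\,\ad_A+\frac{r^2}2\ad_A^2+O(|z|^3)$. We have $|z|\leq\alpha\leq s$. In every $C^r$ norm, therefore, the remainder has integral $O(\alpha^3s)$, while $\int_I\|Y_t\|=O(\alpha s)$ and $\int_I\|Y_t+\dot g^t_z\|=O(\alpha^2)$. The expansion now follows from Volterra's formula \cite[\S2.4]{AS},
\[
\Theta_z=\id+\int_IY_t\,dt+\iint_{\tau<t}(DY_t)Y_\tau\,d\tau\,dt+O(\alpha^3s^3).
\]

Claim (i) follows from \eqref{eq:der} and the definition of $W_2$. In case (ii), parity gives $\int_Iz\otimes\dot z=0$, and it suffices to freeze $g^t$ at a point of $I$. In case (iii), parity gives $\int_Iz=0$ and $\iint_{\tau<t}z(t)\otimes z(\tau)=0$. It then suffices to replace $\dot g^t$ by $\dot g^{\bar t}$, because $\int_I\|\dot g^t-\dot g^{\bar t}\|_{C^2}\,dt=o(s)$.
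\end{proof}

We shall need variations that leave the energy unchanged at first order. Let $\zeta:[0,1]\to\R^k$ be smooth and zero at the end-points, and let $x\in\R^N$. Split $I$ into $N$ equal intervals, and let $\zeta_{I,x}$ be equal on the $i$th of them to the affine reparameterization of $x_i\zeta$. If $\zeta$ is odd, then $\zeta_{I,x}$ is balanced. Unless otherwise stated we take $N=3$. The condition
\begin{equation}\label{eq:neutral}
\int_I\langle u,\dot\zeta_{I,x}\rangle\,dt=0
\end{equation}
is linear in $x$, so it holds on a plane of $\R^3$.

\begin{lemma}\label{lem:planes}
There is $c_0>0$ such that any two planes $H,H'\subset\R^3$ through the origin contain unit vectors $x\in H$ and $x'\in H'$ with $\sum x_i^2x_i'\geq c_0$.
\end{lemma}

\begin{proof}
The maximum of the sum is nonnegative and continuous in $(H,H')$. By compactness it is enough to show that it is never zero. If it were zero, the vector $(x_1^2,x_2^2,x_3^2)$ would lie on the line $(H')^\perp$ for every unit $x\in H$. Its entries add up to $1$, so it would not depend on $x$. But only finitely many vectors have prescribed squares of the coordinates.
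\end{proof}

\subsection{Approximate kernels of the Legendre forms}
Let $W\supset W_2$ be a subspace of $\R^m$ and let $p$ be a linear projection of $\R^m$ with kernel $W$. Define
\[
A_ta=p\,\ell_t(a,\cdot),\qquad K_W(t)=\ker A_t\subset\R^k,
\]
and let $\Pi_t$ be the orthogonal projection onto $K_W(t)$. By \eqref{eq:der}, $p\,\ell_t$ is symmetric at Lebesgue points, and $K_{W_2}(t)=K(t)$. We call $\bar t\in(0,1)$ a \emph{good time} if it is a Lebesgue point of $u$ and a density point of $\{t\mid\mathrm{rank}\,A_t=\mathrm{rank}\,A_{\bar t}\}$. Almost every time is good.

The spaces $K_W(t)$ are only measurable in $t$. The next lemma replaces them by a constant space, with an error controlled by the oscillation of $u$. Let $u_I$ be the mean of $u$ on $I$, and set
\[
\theta_I=\Big(\frac1s\int_I|u-u_I|^2dt\Big)^{1/2}.
\]

\begin{lemma}\label{lem:ker}
Let $\bar t$ be a good time and let $I=[\bar t-s,\bar t]$ or $I=[\bar t,\bar t+s]$. There are subspaces $K_I\subset\R^k$, with orthogonal projections $\Pi_I$, such that as $s\to0$:
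\begin{itemize}
\item[(i)] $\Pi_Ia\to a$ for every $a\in K_W(\bar t)$;
\item[(ii)] $|u-\Pi_Iu|\leq Cs$ a.e.\ on $I$;
\item[(iii)] $\displaystyle\int_I\max_{a\in K_I,\,|a|\leq1}|p\,\ell_t(a,a)|\,dt=o\big(s(s+\theta_I)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|A_t-A_\tau|\leq C(|t-\tau|+|u(t)-u(\tau)|)$ in operator norm. Let $2\delta$ be the least nonzero singular value of $A_{\bar t}$, with $\delta=1$ if $A_{\bar t}=0$. Let $\Omega$ be the set of Lebesgue points $t$ such that $\mathrm{rank}\,A_t=\mathrm{rank}\,A_{\bar t}$ and $|A_t-A_{\bar t}|\leq\delta$. This set has density one at $\bar t$, and
\begin{equation}\label{eq:gap}
|a-\Pi_ta|\leq\delta^{-1}|A_ta|\quad\text{for }t\in\Omega,\ a\in\R^k.
\end{equation}
By Chebyshev's inequality, $|u-u_I|\leq2\theta_I$ on at least three quarters of $I$. For small $s$ we can thus pick $t^*\in I\cap\Omega$ with $|u(t^*)-u_I|\leq2\theta_I$. Set $K_I=K_W(t^*)$.

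Since $\theta_I\to0$ and $u_I\to u(\bar t)$, we have $A_{t^*}\to A_{\bar t}$, and \eqref{eq:gap} gives (i). Claim (ii) follows from \eqref{eq:gap} and \eqref{eq:utau}.

To prove (iii), let $d(t)=|A_t-A_{t^*}|$, so that $\int_Id^2\leq Cs(s+\theta_I)^2$. If $a\in K_I$ and $|a|\leq1$, then $|A_ta|\leq d(t)$, and hence $|p\,\ell_t(a,a)|\leq Cd(t)$. For $t\in\Omega$, symmetry and \eqref{eq:gap} give the better bound
\[
|p\,\ell_t(a,a)|=|p\,\ell_t(a-\Pi_ta,a-\Pi_ta)|\leq Cd(t)^2 .
\]
By the Cauchy--Schwarz inequality, the integral in (iii) is at most
\[
Cs(s+\theta_I)^2+C|I\setminus\Omega|^{1/2}s^{1/2}(s+\theta_I)=o\big(s(s+\theta_I)\big).\qedhere
\]
\end{proof}

\section{Third order open mapping theorem and necessary conditions}\label{sec:open}

\subsection{Open mapping at arbitrary corank}
We use the following facts on a set that positively spans a finite dimensional space $E$. It contains a finite positively spanning family $(B_\nu)$, and small perturbations of this family still span positively. Moreover, there are continuous functions $y_\nu:E\to[0,\infty)$ with $y_\nu(\xi)\leq C|\xi|$ and $\sum y_\nu(\xi)B_\nu=\xi$. To get them, represent the vectors of a basis and their opposites, and combine these representations using the positive and negative parts of the coordinates of $\xi$.

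Let $\mc C$ be the convex cone generated by $W_2$ and by the vectors $\ell_t(a,a)$, where $a\in\R^k$ and $t\in(0,1)$ is a Lebesgue point of $u$.

\begin{thm}\label{thm:open}
Let $\gamma$ be strictly singular. Let $W=W_2$, or let $W=\mc C$ if $\mc C$ is a linear space. Assume that $\R^m$ is positively spanned by $\mc C$ together with the vectors
\begin{equation}\label{eq:cubic}
[g_a^t,[g_a^t,g_b^t]](0),\qquad t\text{ a good time},\quad a,b\in K_W(t).
\end{equation}
Then $(F,J)$ is open at $u$ with respect to the $L^\infty$ topology.
\end{thm}

\begin{proof}
\emph{Step 1. Directions and scales.}
Split $\R^m=E_1\oplus E_2\oplus E_3\oplus E_4$ so that
\[
E_1=W_1,\qquad E_1\oplus E_2=W_2,\qquad E_1\oplus E_2\oplus E_3=W .
\]
Let $p_1,\dots,p_4$ be the projections. We use Lemma \ref{lem:ker} with $p=p_4$. For $i=2,3,4$ there is a finite family $(B_\nu)_{\nu\in\mc N_i}$ in $E_1\oplus\dots\oplus E_i$ such that the vectors $p_iB_\nu$ positively span $E_i$, and such that:
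\begin{itemize}
\item for $\nu\in\mc N_2$, $B_\nu$ has the form $[g^t_a,g^t_b](0)$;
\item for $\nu\in\mc N_3$, $B_\nu$ has the form $\ell_t(a,a)$, and $\mc N_3=\emptyset$ if $W=W_2$;
\item for $\nu\in\mc N_4$, $B_\nu$ has the form $\ell_t(a,a)$ or \eqref{eq:cubic}.
\end{itemize}
The corresponding times $t=t_\nu\in(0,1)$ are Lebesgue points, and we may assume that they are distinct. Indeed, $t_\nu$ is a limit of good times $t\neq t_\nu$ with $u(t)\to u(t_\nu)$. In the case \eqref{eq:cubic} we take these times in the set $\Omega$ of \eqref{eq:gap} and replace $a,b$ by $\Pi_ta,\Pi_tb$.

Let $\eta,\rho\in(0,1)$ be small, and set
\[
R_1=\eta^8\rho^{3/2},\qquad R_2=\rho^{5/2},\qquad R_3=\eta^9\rho^{5/2},\qquad R_4=\eta^{15}\rho^3 .
\]
Our variation depends on $\sigma\in[-1,1]$ and on $\xi$ in the box
\[
D=\{\xi\in\R^m\mid |p_i\xi|\leq R_i,\ i=1,\dots,4\}.
\]
For $i=2,3,4$ we write $p_i\xi=\sum_{\nu\in\mc N_i}y_\nu\,p_iB_\nu$, with $0\leq y_\nu\leq CR_i$ continuous in $\xi$.

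All constants below are independent of $\eta,\rho,\xi,\sigma$, and $o(\cdot)$ refers to $\rho\to0$. We write $r\ll R$ if
\[
\lim_{\eta\to0}\,\limsup_{\rho\to0}\,\sup_{\xi,\sigma}|r|/R=0.
\]
Thus $R_1^2\ll R_4\ll R_3\ll R_2\ll R_1$. A vector $r$ is \emph{negligible} if $p_ir\ll R_i$ for all $i$. This holds whenever, for some $i$, we have $r\in E_1\oplus\dots\oplus E_i$ and $r\ll R_i$. In particular, $y_\nu(B_\nu-p_iB_\nu)$ is negligible for $\nu\in\mc N_i$.

In Steps 2--4 we construct, on an interval $I$ of length $s$ with an end-point at $t_\nu$, a function $z$ such that $d_uJ(\dot z)=0$ and
\begin{equation}\label{eq:goal}
\Theta_z(0)-y_\nu B_\nu\ \text{ is negligible},\qquad \|\Theta_z-\id\|_{C^1}\ll R_1 .
\end{equation}
Each time, \eqref{eq:goal} follows from Lemma \ref{lem:exp}(i) and the listed estimates on $Z_1,\dots,Z_5$. The remainder $O(\alpha^3s)$ is always $o(\rho^3)$. The vectors $x,x'\in\R^3$ are unit vectors, independent of $\xi$ and $\sigma$, which satisfy \eqref{eq:neutral} for the profile to which they are attached. We let $\phi(\tau)=\sin2\pi\tau$ and $\psi(\tau)=-\sin4\pi\tau$.

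\medskip
\emph{Step 2. The case $B_\nu=[g_a^{t_\nu},g_b^{t_\nu}](0)$.}
Take $s=\rho^{3/4}$ and
\[
z=(y_\nu/\pi)^{1/2}\zeta_{I,x},\qquad \zeta(\tau)=a\sin2\pi\tau+b(1-\cos2\pi\tau).
\]
Then $\alpha=O(\rho^{5/4})$. We get $Z_1=O(\rho^2)$, $Z_2=O(\rho^{5/2})$ and $Z_3,Z_4,Z_5=o(\rho^3)$. Freezing $g^t$ at $t_\nu$ gives $Z_2(0)=y_\nu B_\nu+O(\rho^{13/4})$. So \eqref{eq:goal} holds. The energy increases by $\frac12\|\dot z\|_{L^2}^2=O(\rho^{7/4})\ll R_1$.

\medskip
\emph{Step 3. The case $B_\nu=\ell_{t_\nu}(a,a)$.}
Take $s=\rho^{1/2}$ and
\[
z=(12y_\nu/s)^{1/2}(a\phi)_{I,x}.
\]
Since $y_\nu\leq CR_3$, we have $\alpha=O(\rho)$. The function $z$ is balanced and parallel to $a$. Hence $Z_1=o(\rho^{3/2})$, $Z_2=Z_4=0$ and $Z_5=o(\rho^3)$. Also $Z_3=O(y_\nu)$, and $Z_3(0)=y_\nu(B_\nu+o(1))$ because $t_\nu$ is a Lebesgue point. If $\nu\in\mc N_4$, the last error is negligible. If $\nu\in\mc N_3$, then $W=\mc C$, so the error lies in $W$ and is again negligible. Thus \eqref{eq:goal} holds. The energy increases by $O(y_\nu/s^2)=O(\eta^9\rho^{3/2})\ll R_1$.

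\medskip
\emph{Step 4. The case \eqref{eq:cubic}.}
Here the scale is adapted to the oscillation of $u$. Label the intervals $[t_\nu-s,t_\nu]$ and $[t_\nu,t_\nu+s]$ as $I$ and $I'$, so that $\theta:=\theta_{I'}\geq\theta_I$. The quantity $\theta$ is continuous in $s$ and tends to $0$ with $s$. We can therefore choose $s\in(0,\rho^{1/2}]$ such that
\[
s(s+\theta)=\rho .
\]
Let $\tilde a=\Pi_Ia$, $\tilde b=\Pi_Ib$ and
\[
z=\beta\big((\tilde a\phi)_{I,x}+(\tilde b\psi)_{I,x'}\big),\qquad\text{where}\quad \frac\pi2\,\beta^3\sum_{i}x_i^2x'_i=y_\nu .
\]
By Lemma \ref{lem:planes} we may assume $\sum x_i^2x_i'\geq c_0$. Then $\beta$ and $\alpha$ are $O(\eta^5\rho)$, and $\alpha\leq s$ because $\rho/s\to0$. Since $z$ is balanced,
\[
Z_1=o(\rho^{3/2}),\qquad Z_2,Z_3=O(\eta^{10}\rho^{5/2}),\qquad Z_4=O(\rho^3),\qquad Z_5=o(\rho^3).
\]
Since $z$ takes values in $K_I$, Lemma \ref{lem:ker}(iii) gives $p_4Z_3(0)=o(\rho^3)$. So $Z_3(0)$ is negligible.

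For fixed vector fields $U,U'$ we have
\[
\int_0^1[\phi U+\psi U',[\phi U+\psi U',\dot\phi U+\dot\psi U']]\,d\tau=\frac{3\pi}2[U,[U,U']],
\]
because $\int\phi^2\dot\psi=\pi$ and $\int\psi^2\dot\phi=0$. With Lemma \ref{lem:ker}(i), this gives $Z_4(0)=y_\nu B_\nu+o(\rho^3)$. Thus \eqref{eq:goal} holds. The energy increases by
\begin{equation}\label{eq:cost}
\tfrac12\|\dot z\|^2_{L^2}\leq C\eta^{10}\rho^2/s\leq C\eta^{10}(s\theta^2+\rho^{3/2}).
\end{equation}

\medskip
\emph{Step 5. Straightening.}
The term $\eta^{10}s\theta^2$ in \eqref{eq:cost} may be much larger than $R_1$. We recover it on $I'$. Let $\omega$ be the even or the odd part of $\Pi_{I'}(u-u_{I'})$ on $I'$, whichever has the larger $L^2$ norm. Then $\omega$ has mean zero and $|\omega|\leq2$. Moreover $\int_{I'}\langle u,\omega\rangle=\|\omega\|^2_{L^2}$, since $\omega$ is an orthogonal projection of $u$ in $L^2(I';\R^k)$. By Lemma \ref{lem:ker}(ii),
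\begin{equation}\label{eq:omega}
\tfrac12s\theta^2-Cs^3\leq\|\omega\|_{L^2}^2\leq s\theta^2 .
\end{equation}
Define $z$ on $I'$, zero at the end-points, by $\dot z=-\sigma\eta^9\omega$. It is even or odd, it takes values in $K_{I'}$, and we can take $\alpha=\eta^9\rho$. Therefore
\[
Z_1=O(\eta^9\rho^{3/2}),\qquad Z_2,Z_3=O(\eta^{18}\rho^{5/2}),\qquad Z_4,Z_5=O(\eta^{18}\rho^3),
\]
and $p_4Z_3(0)=o(\rho^3)$ by Lemma \ref{lem:ker}(iii). So $\Theta_z(0)$ is negligible and $\|\Theta_z-\id\|_{C^1}\ll R_1$.

The energy changes by $(-\sigma\eta^9+\frac12\sigma^2\eta^{18})\|\omega\|_{L^2}^2$. For $\sigma=-1$ this is nonnegative. For $\sigma=1$ and small $\eta$, \eqref{eq:cost} and \eqref{eq:omega} show that the total change on $I\cup I'$ is at most $C\eta^9\rho^{3/2}\ll R_1$.

\medskip
\emph{Step 6. Conclusion.}
By strict singularity, $(d_0G,d_uJ)$ maps $X$ onto $W_1\times\R$. It remains onto on the dense subspace of bounded controls that vanish near the times $t_\nu$. Fix a linear right inverse $S$ with values in this subspace, and let $v_0=S(p_1\xi,-\sigma R_1)$. Let $v=v(\xi,\sigma)$ be the sum of $v_0$ and of all the controls $\dot z$ of Steps 2--5. For small $\rho$, their supports do not overlap. The map $(\xi,\sigma)\mapsto v\in L^\infty$ is continuous, and $\|v\|_{L^\infty}\ll1$.

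The point $G(v)$ is the image of $0$ under a composition of boundedly many maps, each within $O(R_1)$ of the identity in $C^1$. Up to $O(R_1^2)$, it is therefore the sum of their values at $0$. The maps generated by $v_0$ contribute $p_1\xi+O(R_1^2)$. Since $R_1^2\ll R_4$, it follows from \eqref{eq:goal} that $G(v)-\xi$ is negligible.

Let $\delta J=J(u+v)-J(u)$. The contribution of $v_0$ to $\delta J$ is $-\sigma R_1+\frac12\|v_0\|_{L^2}^2$. Fixing first $\eta$ and then $\rho$ small enough, we obtain
\[
|p_i(G(v)-\xi)|\leq R_i/2,\qquad \delta J\leq-R_1/2\ \text{ if }\sigma=1,\qquad \delta J\geq R_1\ \text{ if }\sigma=-1 .
\]
Let $q\in\frac12D$ and $|h|<R_1/2$, and let $\chi:\R\to[-1,1]$ be the nearest point projection. By Brouwer's theorem, the map
\[
(\xi,\sigma)\mapsto\big(\xi-G(v)+q,\ \chi(\sigma+\delta J-h)\big)
\]
has a fixed point in $D\times[-1,1]$. The bounds on $\delta J$ exclude $\sigma=\pm1$. Hence $G(v)=q$ and $\delta J=h$ at the fixed point. Since $\|v\|_{L^\infty}$ can be made arbitrarily small, $(F,J)$ is open at $u$.
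\end{proof}

\subsection{Necessary conditions for length-minimizers}
A length-minimizer with constant speed minimizes the energy. So $(F,J)$ is not open at its control.

\begin{proof}[{\bf Proof of Theorem \ref{thm:third}}]
Let $W$ be as in Theorem \ref{thm:open}. The convex cone generated by $\mc C$ and the vectors \eqref{eq:cubic} is not $\R^m$, so some $\lambda\neq0$ is nonnegative on it. Being nonnegative on $\mc C$, $\lambda$ is a Goh--Legendre adjoint curve.

At a good time $t$, consider the form $T(a,b,c)=\lambda[g^t_a,[g^t_b,g^t_c]](0)$ on $K_W(t)$. We have $T(a,a,b)\geq0$, and changing the sign of $b$ gives $T(a,a,b)=0$. Thus $T$ is alternating, and the Jacobi identity gives $3T=0$. For $W=W_2$ this proves (i).

To prove (ii), we may assume that the Legendre form of every Goh--Legendre adjoint curve vanishes a.e., and hence at all Lebesgue points. Then every covector that is nonnegative on $\mc C$ vanishes on $\mc C$. So $\mc C$ is a linear space, and we can take $W=\mc C$. By \eqref{eq:der} and polarization, $K_W(t)=\R^k$ for a.e.\ $t$. The covector $\lambda$ found above then annihilates $\Delta^3_{\gamma(t)}$ for a.e.\ $t$, and by continuity for all $t$.

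For (iii), it is enough by (i) to show that $K(t)=\R^k$ a.e. Let $V\subset\ker(d_0G)$ be a subspace on which the Hessian vanishes, with codimension less than $N$ in $X$. Fix $\mu\in W_2^\perp$, $a\in\R^k$, a Lebesgue point $t<1$, and $I=[t,t+s]$. There is a unit vector $x\in\R^N$ such that $z=(a\phi)_{I,x}$ satisfies $\dot z\in V$, where $\phi(\tau)=\sin 2\pi\tau$. The coefficient of $\eps^2$ in $\mu G(\eps\dot z)$ is then zero. By Lemma \ref{lem:exp} applied to $\eps z$, this coefficient equals
\[
\mu(Z_3+Z_5)(0)=\frac{s}{4N}L^\mu_t(a,a)+o(s).
\]
Hence $L_t^\mu=0$.
\end{proof}

\section{Necessary conditions of order $n$ at arbitrary corank}\label{sec:n}

In this section we work in $L^1$. We use loops of fixed length that concentrate at a point. They realize any bracket, while their first variation of length tends to zero.

Replacing $V$ by its closure does not change $\ord_V$. We may thus assume that $V$ is the annihilator of finitely many functions in $L^\infty([0,1];\R^k)$. Let $\mc T\subset(0,1)$ be the set of common Lebesgue points of these functions and of $u$. A \emph{signed bracket of length $n$ at time $t$} is a vector $\pm[g^t_{i_1},[\dots,[g^t_{i_{n-1}},g^t_{i_n}]\dots]](0)$, where $g_i^t=(P_t^1)_*f_i$.

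\begin{lemma}\label{lem:loops}
Let $v_0\in V$, and let $B_1,\dots,B_N$ be signed brackets of lengths $n_\nu\geq2$ at distinct times $t_\nu\in\mc T$. There are $v_\nu^s\in V$, with $d_uJ(v_\nu^s)\to0$ as $s\to0$, with the following property. For all $\lambda\in\Lambda$ and $n\geq2$, the homogeneous part of degree $n$ in the Taylor series at $0$ of
\[
\eps=(\eps_0,\dots,\eps_N)\mapsto\lambda\Phi\Big(\eps_0v_0+\sum_{\nu=1}^N\eps_\nu v_\nu^s\Big)
\]
converges, as $s\to0$, to
\[
\sum_{n_\nu=n}\eps_\nu^n\,\lambda B_\nu+Q(\eps),
\]
where the polynomial $Q$ involves only $\eps_0$ and the variables $\eps_\nu$ with $n_\nu<n$.
\end{lemma}

\begin{proof}
By the formula for iterated commutators of flows \cite{MM}, there is a piecewise constant $\omega_\nu:[0,1]\to\R^k$ with mean zero such that the time-one flow of $\eps_\nu g^{t_\nu}_{\omega_\nu(\tau)}$ is
\[
\Theta_\nu=\id+\eps_\nu^{n_\nu}\widehat B_\nu+O(|\eps_\nu|^{n_\nu+1}),
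\]
where $\widehat B_\nu$ is the bracket field with $\widehat B_\nu(0)=B_\nu$. The sign is changed by running the loop backwards.

Let $\omega_\nu^s(t)=s^{-1}\omega_\nu((t-t_\nu)/s)$ on $[t_\nu,t_\nu+s]$, and zero elsewhere. Its $L^1$ norm does not depend on $s$. Since $t_\nu\in\mc T$ and $\omega_\nu$ has mean zero, $d_uJ$ and the functionals defining $V$ tend to zero on $\omega_\nu^s$. Hence there are $v_\nu^s\in V$ with $\|v_\nu^s-\omega_\nu^s\|_{L^1}\to0$, and $d_uJ(v^s_\nu)\to0$.

For small $\eps$ and small $e\in X_0$, let
\[
H_s(\eps,e)=G\Big(\eps_0v_0+\sum_\nu\eps_\nu v_\nu^s+e\Big).
\]
Let $H_0(\eps,e)$ be the point obtained by following the flow of $g^t_{\eps_0v_0+e}$ from $0$ and applying the map $\Theta_\nu$ at each time $t_\nu$. The map $H_0$ is smooth. Rescaling time on the intervals $[t_\nu,t_\nu+s]$ and using Gronwall's lemma, we see that $H_s\to H_0$ pointwise. Each derivative of $G$ is bounded near $0\in X$, and the $v_\nu^s$ are bounded in $X$. By the Arzel\`a--Ascoli theorem, all Taylor coefficients of $H_s$ at $0$ converge to those of $H_0$.

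For all $s\geq0$ we have $\partial_eH_s(0,0)=d_0G|_{X_0}$. So the equation $\pr\,H_s(\eps,e)=0$ defines $e=e_s(\eps)$, and the Taylor coefficients of $\Phi_s(\eps)=H_s(\eps,e_s(\eps))$ converge to those of $\Phi_0$. For $s>0$, $\lambda\Phi_s$ is the function in the statement. It remains to examine $\lambda\Phi_0$.

Let $\eps'$ be obtained from $\eps$ by setting $\eps_\nu=0$ whenever $n_\nu\geq n$. All the maps composed in $H_0$ are within $O(|\eps|+|e|)$ of the identity in $C^1$. Therefore
\[
H_0(\eps,e)=H_0(\eps',e)+\sum_{n_\nu=n}\eps_\nu^nB_\nu+O\big(|\eps|^n(|\eps|+|e|)\big).
\]
It follows that $e_0(\eps)-e_0(\eps')=O(|\eps|^n)$. Since $\lambda\,\partial_eH_0(0,0)=0$, we conclude that
\[
\lambda\Phi_0(\eps)=\lambda\Phi_0(\eps')+\sum_{n_\nu=n}\eps_\nu^n\,\lambda B_\nu+O(|\eps|^{n+1}).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:n}}]
Consider the decreasing sequence of linear spaces $\Lambda_n=\{\lambda\in\Lambda\mid\ord_V(\lambda)\geq n\}$, where $\Lambda_2=\Lambda$. Lemma \ref{lem:loops}, applied to a single bracket of length less than $n$, shows that
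\begin{equation}\label{eq:lower}
\Lambda_n\subset W_{n-1}^\perp .
\end{equation}
Since $\Delta$ is bracket-generating, $\Lambda_n=0$ for large $n$. Choose a complement $\Lambda_n'$ of $\Lambda_{n+1}$ in $\Lambda_n$, of dimension $h_n$. A basis of $\Lambda_n'$ defines a linear map $\varpi_n:\R^m\to\R^{h_n}$. We have $\Phi(v)=0$ if and only if $\varpi_n\Phi(v)=0$ for all $n$.

Suppose that the theorem is false. The nonzero elements of $\Lambda'_n$ have order exactly $n$, so none of them annihilates $W_n$. By \eqref{eq:lower}, the images under $\varpi_n$ of the signed brackets of length $n$ positively span $\R^{h_n}$. For each $n$ we select finitely many such brackets $B_\nu$ with the same property. By continuity, we may take all their times distinct and in $\mc T$. For $\xi=(\xi_n)_n\in\prod_n\R^{h_n}$, write
\[
\xi_n=\sum_{n_\nu=n}y_\nu(\xi_n)\,\varpi_nB_\nu
\]
with $y_\nu\geq0$ continuous. Pick $v_0\in V$ with $d_uJ(v_0)=-1$, take $v_\nu^s$ from Lemma \ref{lem:loops}, and set
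\[
v^s(\xi)=v_0+\sum_\nu y_\nu(\xi_{n_\nu})^{1/n_\nu}v_\nu^s\in V,\qquad
\Psi^{s,\tau}(\xi)=\big(\tau^{-n}\varpi_n\Phi(\tau v^s(\xi))\big)_n .
\]
The map $\varpi_n\Phi$ vanishes to order $n$ on $V$. Hence, as $\tau\to0^+$, $\Psi^{s,\tau}$ converges locally uniformly to a map $\Psi^s$, whose $n$th component is the Taylor term of degree $n$ of $\varpi_n\Phi$ evaluated at $v^s(\xi)$. By Lemma \ref{lem:loops}, as $s\to0$, $\Psi^s$ converges locally uniformly to a map $\Psi$ of the form
\[
\Psi(\xi)_n=\xi_n+Q_n(\xi_2,\dots,\xi_{n-1}),
\]
with $Q_n$ continuous. This triangular map is a homeomorphism.

Let $D$ be the preimage under $\Psi$ of the closed unit ball; it is compact. Fix $s$ so that $|\Psi^s-\Psi|\leq1/2$ and $d_uJ(v^s(\xi))\leq-1/2$ on $D$. For all small $\tau>0$, the map $\id-\Psi^{s,\tau}\circ\Psi^{-1}$ sends the closed unit ball into itself. By Brouwer's theorem, $\Psi^{s,\tau}$ has a zero $\xi_\tau\in D$. With $v=v^s(\xi_\tau)$, the curve with control $u+\tau v+e(\tau v)$ has the same end-points as $\gamma$.

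The functions $w\mapsto(\|u+\tau w\|_{L^1}-1)/\tau$ are $1$-Lipschitz on $X$, and they converge pointwise to $d_uJ$ by dominated convergence. So they converge uniformly on the compact set $v^s(D)$. On this set we also have $e(\tau v)=O(\tau^2)$, because it lies in $\ker(d_uF)$. Thus
\[
\|u+\tau v+e(\tau v)\|_{L^1}\leq1-\tau/2+o(\tau),
\]
which contradicts the minimality of $\gamma$.
\end{proof}

\section{Analysis of four singular length-minimizers}\label{sec:ex}

We now prove Theorem \ref{thm:ex}. In the structures below, $M$ is a Euclidean space with coordinates $x,z_1,z_2,\dots$, the orthonormal frame is $f_0,f_1,\dots$, and $\kappa>0$ is a small parameter. The reference curve is $\gamma(t)=(t,0,\dots,0)$, $t\in[0,1]$, with control $u=(1,0,\dots,0)$. Thus $d_uJ(v)=\int v_0$. Integrals are over $[0,1]$, and constants do not depend on $\kappa$.

A \emph{competitor} is a horizontal curve of length at most $1$ with the end-points of $\gamma$. We parameterize it on $[0,1]$ with constant speed, denote its control by $(r_0,r_1,\dots)$, and set $Y=\int(1-r_0)\in[0,2]$. We always have $\dot z_i=r_i$, and $\sum_{i\geq1}r_i^2\leq2(1-r_0)$. Hence
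\begin{equation}\label{eq:Y}
\|z_i\|_{L^\infty}^2\leq\|r_i\|_{L^2}^2\leq2Y,\qquad i\geq1 .
\end{equation}
To prove that $\gamma$ is minimizing, it is enough to show that $Y=0$ for every competitor.

\begin{proof}[{\bf Proof of Theorem \ref{thm:ex} - (i)}]
On $\R^4$ let
\[
f_0=(1+\kappa z_2)\partial_x+z_2^2\partial_w,\qquad f_1=\partial_{z_1},\qquad f_2=\partial_{z_2}+\kappa z_1^2\partial_w .
\]
We have $[f_1,[f_1,f_2]]=2\kappa\partial_w$ and $[f_2,f_0]=\kappa\partial_x+2z_2\partial_w$, so the distribution is bracket-generating. The differential is
\[
d_uF(v)=\Big(\int \big(v_0+\kappa(1-t)v_2\big),\ \int v_1,\ \int v_2,\ 0\Big).
\]
Hence $\gamma$ is strictly singular of corank one, with $\lambda(t)=dw$. We find $L_t^\lambda(a,a)=2a_2^2$. So the direction of $f_1$ is in $K(t)$, while $\langle\lambda,[f_1,[f_1,f_2]]\rangle\neq0$.

For a competitor, let $B=\int z_2^2$. The condition $x(1)=1$ gives $Y=\kappa\int z_2r_0\leq\kappa\sqrt B$. The condition $w(1)=0$, an integration by parts and \eqref{eq:Y} give
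\[
B=\int z_2^2(1-r_0)+2\kappa\int z_1z_2r_1\leq2Y^2+4\kappa Y\sqrt B\leq6\kappa^2B .
\]
For small $\kappa$ this forces $B=Y=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ex} - (ii)}]
On $\R^6$, with $h=x^3z_3$, let
\begin{gather*}
f_0=(1+\kappa h)\partial_x+(z_1^2-x^4z_3^2)\partial_{w_1}+h^2\partial_{w_2},\\
f_1=\partial_{z_1},\qquad f_2=\partial_{z_2}+\kappa z_1^2\partial_{w_2},\qquad f_3=\partial_{z_3}.
\end{gather*}
The brackets $\ad_{f_1}^2f_0$ and $\ad^2_{f_1}f_2$ give $\partial_{w_1}$ and $\partial_{w_2}$. At each point, one of $f_0$ and $[f_3,f_0]$ then gives $\partial_x$. The nonzero components of $d_uF(v)$ are $\int(v_0+\frac\kappa4(1-t^4)v_3)$ and $\int v_i$ for $i=1,2,3$. So $\gamma$ is strictly singular of corank two.

The adjoint curves are $\lambda=\lambda_1dw_1+\lambda_2dw_2$ with constant coefficients, and
\[
L^\lambda_t(a,a)=2\lambda_1a_1^2+2(\lambda_2t^6-\lambda_1t^4)a_3^2 .
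\]
Considering small $t$, we see that the Goh--Legendre ones are the positive multiples of $dw_2$. For these, $\ker L_t^\lambda$ contains the directions of $f_1$ and $f_2$, while $\langle\lambda,[f_1,[f_1,f_2]]\rangle\neq0$.

If $\kappa\leq1/8$, a competitor satisfies $|z_3|\leq1$ and $|x|\leq2$. Let $A=\int z_1^2$ and $B=\int h^2\leq64$. As before, $Y\leq\kappa\sqrt B$. Since $x^4z_3^2=|h|^{4/3}|z_3|^{2/3}$, the condition $w_1(1)=0$ gives
\[
A=\int z_1^2(1-r_0)+\int x^4z_3^2r_0\leq2Y^2+B^{2/3}(2Y)^{1/3}\leq CB^{5/6}.
\]
Moreover $\|z_1\|^2_{L^\infty}\leq2\int|z_1r_1|\leq C(AY)^{1/2}$. The condition $w_2(1)=0$ then gives
\[
B=\int h^2(1-r_0)-\kappa\int z_1^2r_2\leq CY^2+C\kappa(AY)^{3/4}\leq C\kappa B .
\]
For small $\kappa$ this forces $B=Y=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ex} - (iii)}]
For $i=1,2,3$, let $\phi_i=\phi_i(x)\geq0$ be smooth, with integral $1$ and compact support in $I_i=(\frac{i-1}3,\frac i3)$. On $\R^5$, with coordinates $(x,z_1,z_2,y,w)$, let
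\begin{gather*}
f_0=\partial_x+\phi_2y^2\partial_w,\qquad f_2=\partial_{z_2},\\
f_1=\partial_{z_1}+\kappa\phi_1\partial_x+\kappa(\phi_1+\phi_3+z_2^n)\partial_y+\kappa z_2^{n-1}\partial_w .
\end{gather*}
The brackets $\ad_{f_2}^nf_1$ and $\ad_{f_2}^{n-1}f_1$ span $\partial_y$ and $\partial_w$ everywhere. The differential is
\[
d_uF(v)=\Big(\int(v_0+\kappa\phi_1v_1),\ \int v_1,\ \int v_2,\ \kappa\int(\phi_1+\phi_3)v_1,\ 0\Big).
\]
Since $1,\phi_1,\phi_3$ are linearly independent, $\gamma$ is strictly singular of corank one, with $\lambda(t)=dw$. The Goh condition of order $n$ fails, because $\langle dw,\ad_{f_2}^{n-1}f_1\rangle=\kappa(n-1)!$.

For any curve from the origin with $x(1)=1$ we have
\begin{equation}\label{eq:gain}
Y=\int(1-r_0)=\kappa\int\phi_1(x)r_1 .
\end{equation}
So a competitor satisfies $Y=O(\kappa)$ and $|x(t)-t|=O(\kappa)$. For small $\kappa$, the function $t\mapsto\phi_i(x(t))$ is then supported in $I_i$. For $t\in I_2$ we have $\dot x=r_0$ and
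\begin{equation}\label{eq:y}
y(t)=Y+\kappa\int_0^tz_2^nr_1 .
\end{equation}
By \eqref{eq:Y}, $y=Y(1+O(\kappa))$ on $I_2$. Since $\int_{I_2}\phi_2(x)\dot x=1$, we get
\[
0=w(1)=\int_{I_2}\phi_2(x)y^2\dot x+\kappa\int z_2^{n-1}r_1=Y^2(1+O(\kappa))+O(\kappa Y^{n/2}).
\]
As $n\geq4$, this forces $Y=0$ for small $\kappa$. So $\gamma$ is minimizing.

Now let $V=\ker(d_uF)\cap\ker(d_uJ)$, and let $\pr$ be the projection along $\partial_w$. By strict singularity we can choose $X_0\subset\ker(d_uJ)\cap L^\infty$. For $v\in V$ and small $\tau$, consider the control $r=u+\tau v+e(\tau v)$. Its curve is uniformly close to $\gamma$ and has $x(1)=1$, so \eqref{eq:gain} and \eqref{eq:y} hold. Here $Y=-d_uJ(e(\tau v))=0$. Hence $y=O(\tau^{n+1})$ on $I_2$, and $w(1)=O(\tau^n)$. This proves that $\ord_V(\lambda)\geq n$. For an arbitrary $X_0$ we still have $Y=O(\tau^2)$, and therefore $\ord_V(\lambda)\geq4$.
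\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ex} - (iv)}]
By Theorem \ref{thm:n}, it is enough to find a strictly singular minimizer of corank one with $\lambda G(v)=O(\|v\|_{L^1}^n)$ for which the Goh condition of order $n+1$ fails.

For even $n$, take a short arc of the $x_2$-axis for the frame $\partial_{x_1}$, $(1-x_1)\partial_{x_2}+x_1^n\partial_{x_3}$ on $\R^3$. It is a strictly singular minimizer by \cite[Theorem 1.3]{BMP}. Its corank is one, and $\lambda=dx_3$ has the required properties.

For odd $n\geq3$ we modify the previous example. With $h=\phi_2z_2$, let
\begin{gather*}
f_0=\partial_x+(\phi_2y^n+yh^{n-1})\partial_w,\qquad f_2=\partial_{z_2},\\
f_1=\partial_{z_1}+\kappa\phi_1\partial_x+\kappa(\phi_1+\phi_3+z_2^{2n})\partial_y+\kappa(h^n+z_2^{2n-1})\partial_w .
\end{gather*}
The distribution is again bracket-generating, and $d_uF$ is unchanged. We have $w(1)=O(\|v\|^n_{L^1})$ for the control $u+v$. On the other hand, $\langle dw,\ad_{f_2}^nf_1\rangle=\kappa\,n!\,\phi_2^n$ along $\gamma$.

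For a competitor we have, as before, $Y=O(\kappa)$ and $y=Y(1+O(\kappa))$ on $I_2$. Let $B=\int h^{n-1}$, where $n-1$ is even, and let $\beta=\|h\|_{L^\infty}$. We have $|\dot h|\leq C$ and $\|\dot h\|^2_{L^2}\leq CY$. Integrating the derivatives of $|h|^n$ and $|h|^{(n+1)/2}$ gives
\[
\beta^n\leq CB,\qquad \beta^{(n+1)/2}\leq C(BY)^{1/2}.
\]
By the first bound and Young's inequality,
\[
\int yh^{n-1}r_0\geq Y\big((1-C\kappa)B-\beta^{n-1}Y\big)\geq\tfrac12YB-CY^{n+1}.
\]
By the second, $|\int h^nr_1|\leq\beta^{(n+1)/2}(2BY)^{1/2}\leq CBY$. Finally, $|\int z_2^{2n-1}r_1|\leq CY^n$ by \eqref{eq:Y}. Altogether,
\[
0=w(1)\geq(1-C\kappa)Y^n+(\tfrac12-C\kappa)YB,
\]
and so $Y=0$ for small $\kappa$.
\end{proof}

\end{document}
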